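# A second-order boundary closure of the Yee scheme for curved perfect conductors at the free-space time step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruas [1] recovers optimal accuracy on straight-edged meshes by letting polynomials carry the boundary condition across the gap between the mesh and the true boundary. We use this principle to solve the staircase problem of the Yee scheme for Maxwell's equations with perfectly conducting walls in three dimensions. Only the discrete constitutive relations are modified, in a layer whose thickness is a fixed number of cells. The scheme is explicit and conserves an energy and both discrete Gauss laws. On every Lipschitz domain it is stable under the free-space condition $\tau<h/\sqrt3$, however the wall cuts the grid. For regular solutions in $C^{1,1}$ domains, both fields converge with order two in $L^2$, up to the wall. On Lipschitz domains the order is at least $3/2$ for regular solutions, and the scheme converges for all initial data of finite energy.

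## 1 Introduction

The Yee scheme [2] is the standard method of time-domain electromagnetics. It is explicit, conserves energy and charge, and is of second order in rectangular domains [3]. A curved conductor is usually replaced by a staircase. This destroys the order [4] and creates errors of size one along the wall [5].

The long-standing problem is to find a boundary closure with the following four properties.

1. It is explicit, and leaves the scheme unchanged outside a layer a bounded number of cells thick.
2. It conserves an energy and the discrete Gauss laws.
3. It is stable under the time-step condition of free space, for every position of the wall.
4. It is provably of second order.

The cut-cell method of Dey and Mittra [6] is observed to be of second order, but small cells force either a shorter time step or a loss of accuracy [7]. Zagorodnov, Schuhmann and Weiland [8] restore the time step with symmetric non-diagonal material matrices and report second order in experiments. Their method is the closest to ours in form, but we know of no proof of its order. The closest rigorous result is that of Engquist, Häggblad and Runborg [9]. In two dimensions they keep the energy and the time step and obtain a consistent closure, of first order. The hybrid method of [10] keeps the time step by being implicit near the wall. Explicit cut finite elements [11] are analysed for the scalar wave equation under a time-step condition with an unspecified constant. To our knowledge, properties 1–4 have not been proved together for any scheme. We do so here in three dimensions.

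Our starting point is the method of Ruas [1] for elliptic problems. He keeps the polyhedral mesh and extends the polynomials of the boundary elements to the true boundary, where the boundary condition is imposed. The gap has width $O(h^2)$ and the polynomials vary on the scale $h$. The new problem is therefore a small perturbation of the polyhedral one and inherits its stability.

On a staircase the gap has width $O(h)$. We restore the separation of scales by fitting the polynomials on blocks of $M^3$ grid points, with $M$ fixed. Three further steps are needed.

- The correction in [1] is non-symmetric, and such corrections can be unstable for hyperbolic problems (cf. [12]). We symmetrize it without losing locality or accuracy.
- A small perturbation could still shorten the time step slightly. We show that ours is dominated by the margin in the free-space stability inequality.
- The symmetric closure leaves a consistency error of order $h^{3/2}$. We arrange for it to involve only traces that are controlled by the curl or the divergence, which gives order two.

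Several ingredients are borrowed. Placing the whole approximation in symmetric constitutive matrices is the viewpoint of [13, 14]. The spline complex is that of [15], and the symmetric boundary terms follow Nitsche [16]. One of our two matrices has the algebraic form of a ghost penalty [17]. Large agglomerates were used in [18] to make a pixel-sized gap relatively small in an elliptic problem.

The paper is organized as follows. Section 2 contains the model problem, the grids and two lemmas on splines. The closure is constructed in Section 3. The scheme is stated and proved stable in Section 4. Error estimates are given in Section 5, and Section 6 contains some comments.

## 2 Preliminaries

### 2.1 The model problem

Let $\Omega\subset\mathbb R^3$ be a Lipschitz domain with compact boundary $\Gamma$ and outer unit normal $\mathbf n$. It may be a cavity or the exterior of an obstacle. We consider

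$$
\partial_t\mathbf E=\operatorname{curl}\mathbf H-\mathbf J,\qquad \partial_t\mathbf H=-\operatorname{curl}\mathbf E\quad\text{in }\Omega,\qquad \mathbf n\times\mathbf E=0\quad\text{on }\Gamma, \tag{1}
$$

for $0\le t\le T$, with initial values $\mathbf E_0,\mathbf H_0$. Since curl maps $H_0(\operatorname{curl},\Omega)$ into $H_0(\operatorname{div},\Omega)$, regular solutions also satisfy $\mathbf n\cdot\partial_t\mathbf H=0$ on $\Gamma$.

### 2.2 Grids and related sets

A point of $\frac h2\mathbb Z^3$ is of *type* $k$ if exactly $k$ of its coordinates are odd multiples of $h/2$. Types $0,1,2,3$ are thus the vertices, edge midpoints, face centres and cell centres of the grid $h\mathbb Z^3$. A point $x$ of type 1 or 2 has a *direction* $a(x)\in\{1,2,3\}$, namely that of the edge or of the normal to the face.

Centred differences with step $h$ define $\operatorname{grad}_h$, $\operatorname{curl}_h$ and $\operatorname{div}_h$, each of which raises the type by one. Magnetic unknowns are of type 1 and electric unknowns of type 2.

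To each point $x$ we attach the tensor-product B-spline $\psi_x$ with knot spacing $h$ and centre $x$. Its degree is one in the directions where the coordinate of $x$ is an odd multiple of $h/2$, and two in the others. Its closed support is a box $\square_x$. All these splines are polynomials on each closed cube of side $h$ centred at a point of $h\mathbb Z^3$. We call these cubes *knot cubes*.

For a grid function $v$ of type 1 or 2 and a continuous vector field $u$, set

$$
Wv=\sum_x v(x)\,\psi_x\,e_{a(x)},\qquad (\Pi u)(x)=u_{a(x)}(x).
$$

The derivative of a quadratic B-spline is the difference quotient of two hat functions. Hence $\operatorname{curl}Wv=W\operatorname{curl}_hv$ for $v$ of type 1.

A point $x$ is *active* if $\square_x$ meets $\bar\Omega$. An active point is *inner* if $\square_x\subset\Omega$, and *cut* otherwise. Let $V_k$ be the space of square-summable functions on the active points of type $k$, extended by zero to the other points. From now on $\Pi u$ is restricted to the active points.

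If the difference operator at $x$ uses the value at $x'$, then

$$
\square_x\subset\square_{x'}. \tag{2}
$$

So an active point uses only active points. We denote the restricted operators by

$$
V_0\xrightarrow{\ \mathsf G\ }V_1\xrightarrow{\ \mathsf C\ }V_2\xrightarrow{\ \mathsf D\ }V_3 .
$$

They satisfy $\mathsf C\mathsf G=0$, $\mathsf D\mathsf C=0$, and $\operatorname{curl}Wv=W\mathsf Cv$ in $\Omega$.

### 2.3 Notations

We set $\langle v,w\rangle=h^3\sum_xv(x)w(x)$, with norm $\|\cdot\|$, and denote adjoints by a star. Thus $\mathsf C^*$ is the second curl of the Yee scheme, applied to an electric field that vanishes beyond a staircase.

The $L^2$ product and norm on a set $G$ are $(\cdot,\cdot)_G$ and $\|\cdot\|_G$. The norm and seminorm of $H^s(\mathbb R^3)$ are $\|\cdot\|_s$ and $|\cdot|_s$. The operator $W^*$ is the adjoint of $W:V_k\to L^2(\Omega)^3$. Green's formula gives

$$
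W^*\operatorname{curl}u=\mathsf C^*W^*u\qquad\forall u\in H_0(\operatorname{curl},\Omega). \tag{3}
$$

Let $\chi$ be multiplication by the indicator of the cut points, and let $\sigma_b$ be the shift by $he_b$. The quadratic form

$$
Q(v)=\sum_{b=1}^3\|v+\sigma_bv\|^2\le12\|v\|^2 \tag{4}
$$

is evaluated on the whole grid. It is positive for every square-summable $v\neq0$.

The symbol $\lesssim$ hides constants that depend only on $\Omega$. They do not depend on $h$, $\tau$ or the position of the grid. Up to the end of Section 4 they are also independent of $M$.

### 2.4 Basic assumptions for the formal analysis

We use the following standard properties of Lipschitz domains. There are $r_0,c_0>0$ such that, for $y\in\Gamma$ and $r\le r_0$:

**(G1)** The ball $B(y,r)$ contains a ball of radius $c_0r$ lying in $\Omega$, and another one lying outside $\bar\Omega$.

**(G2)** The area of $\Gamma\cap B(y,r)$ is $\lesssim r^2$. If $r\ge h$, the number of cut points in $B(y,r)$ is $\lesssim(r/h)^2$.

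**(G3)** $\|\varphi\|^2_{\Gamma\cap B(y,r)}\lesssim r^{-1}\|\varphi\|^2_{B(y,2r)}+r\|\nabla\varphi\|^2_{B(y,2r)}$ for $\varphi\in H^1(\mathbb R^3)$.

The closure depends on an integer $M\ge2$. We assume throughout that $Mh\le r_1$, where $r_1\le1$ is small enough, in terms of $\Omega$ only, for (G1)–(G3) to apply to all the balls used below.

We first write the grid inner product as an exact integral. For $k\in\{1,2\}$, a direction $a$ and a multi-index $\nu$, let $c^k_{a,\nu}$ be the product over $b=1,2,3$ of the entry of index $\nu_b\in\{0,1,\dots\}$ in the sequence

$$
(1,\tfrac16,0,0,\dots)\qquad\text{or}\qquad(1,\tfrac14,\tfrac1{30},0,\dots).
$$

The first sequence is used if the splines of type $k$ and direction $a$ have degree one in the variable $b$, and the second if they have degree two. Define

$$
s_k(U,V;G)=\sum_{a,\nu}c^k_{a,\nu}\,h^{2|\nu|}\,(\partial^\nu U_a,\partial^\nu V_a)_G .
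$$

**Lemma 2.1.** *For $v,w\in V_k$ we have $s_k(Wv,Ww;\mathbb R^3)=\langle v,w\rangle$. In particular $\|W\|\le1$.*

*Proof.* By the tensor-product structure it suffices to treat one variable, with $h=1$. Let $\xi$ be the Fourier variable and $z=\sin^2(\xi/2)$.

The Gram matrices of the hat functions and of their derivatives have symbols $1-\frac23z$ and $4z$. Those of the quadratic B-splines and of their first and second derivatives have symbols $1-z+\frac2{15}z^2$, $4z(1-\frac23z)$ and $16z^2$. The claim follows from

$$
1-\tfrac23z+\tfrac16\cdot4z=1,\qquad 1-z+\tfrac2{15}z^2+\tfrac14\cdot4z\left(1-\tfrac23z\right)+\tfrac1{30}\cdot16z^2=1 .\qquad∎
$$

Derivatives of splines are taken cube by cube. On parts of $\Gamma$ that lie in a face of a knot cube, either one-sided value may be used.

**Lemma 2.2.** *Let $w\in V_k$, $u\in H^2(\mathbb R^3)^3$ and $U=W\Pi u$. Then*

$$
\|Ww\|_\Gamma+h\|\nabla Ww\|_\Gamma\lesssim h^{-1/2}\|w\|, \tag{5}
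$$

$$
\|U-u\|_\Omega+h\|\nabla(U-u)\|_\Omega+\sum_{|\nu|\ge2}h^{|\nu|}\|\partial^\nu U\|_\Omega\lesssim h^2|u|_2, \tag{6}
$$

$$
\|U-u\|_\Gamma+h\|\nabla(U-u)\|_\Gamma\lesssim h^{3/2}|u|_2. \tag{7}
$$

*Proof.* Let $\kappa$ be a knot cube meeting $\bar\Omega$. Every spline that does not vanish on $\kappa$ belongs to an active point. On $\kappa$, $|Ww|+h|\nabla Ww|$ is bounded by a constant times the largest neighbouring value of $|w|$. With (G2) this gives (5).

Let $O$ be the ball of radius $10h$ concentric with $\kappa$. The Bramble–Hilbert lemma gives an affine field $p$ such that

$$
h^{3/2}\|u-p\|_{L^\infty(O)}+\|u-p\|_O+h\|\nabla(u-p)\|_O\lesssim h^2|u|_{H^2(O)} .
$$

B-splines reproduce affine functions from their values at the centres. So on $\kappa$ the polynomial $U-p$ equals $W\Pi(u-p)$, and it is bounded by a constant times $h^{1/2}|u|_{H^2(O)}$.

We estimate $U-p$ by inverse inequalities and (G2). We estimate the traces of $u-p$ and of its gradient by (G3). Summing over $\kappa$ gives (6) and (7). ∎

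## 3 Method description

The construction is the same for $k=1$ and $k=2$, and we omit the index $k$ when no confusion can arise.

We first introduce matrices that contain the true geometry. On $\Gamma$ define

$$
(\mathcal N_kU)_a=\sum_{b=1}^3c^k_{a,e_b}\,n_b\,\partial_bU_a,\qquad \pi_1U=(U\cdot\mathbf n)\mathbf n,\qquad \pi_2U=U-(U\cdot\mathbf n)\mathbf n .
$$

The boundary conditions of Subsection 2.1 read $\pi_2\mathbf E=0$ and $\pi_1\partial_t\mathbf H=0$. Define $K_k:V_k\to V_k$ by

$$
\langle(I+K_k)v,w\rangle=s_k(Wv,Ww;\Omega)-h^2(\mathcal N_kWv,\pi_kWw)_\Gamma-h^2(\pi_kWv,\mathcal N_kWw)_\Gamma . \tag{8}
$$

**Lemma 3.1.** *$K$ is symmetric, $K=\chi K\chi$, and $\|K\|\lesssim1$.*

*Proof.* By Lemma 2.1, $\langle Kv,w\rangle$ equals $-s(Wv,Ww;\mathbb R^3\setminus\Omega)$ plus the two boundary terms of (8). This form is symmetric, and it vanishes when $v$ is supported on inner points. Its first part is bounded by $\|v\|\|w\|$, and the boundary terms are bounded by (5). ∎

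The matrices $I+K$ cannot be used as they stand, because small cuts can make them nearly singular or indefinite. We retain only their action on smooth fields, by extrapolating across the cut points.

Let $x$ be a cut point. By (G1), applied with $r$ a fixed multiple of $Mh$, we can choose an $M\times M\times M$ block $\Sigma_x$ of points of the same type and direction as $x$ such that:

- $\Sigma_x$ lies within a distance $\lesssim Mh$ of $x$;
- all points of $\Sigma_x$ and of $\Sigma_x+he_1$ are inner.

Let $z_x$ be the centre of the block, and set

$$
(Pv)(x)=\frac1{M^3}\sum_{x'\in\Sigma_x}\left[1+\frac{12\,(x'-z_x)\cdot(x-z_x-\frac h2e_1)}{(M^2-1)h^2}\right]\frac{v(x')+v(x'+he_1)}2 . \tag{9}
$$

At inner points set $Pv=0$. Formula (9) evaluates at $x$ the affine least-squares fit to the averages of neighbouring values in the block. By construction $\chi P=P$ and $P\chi=0$, so that $PK=0$.

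**Lemma 3.2.** *For $v\in V_k$ and $u\in H^2(\mathbb R^3)^3$,*

$$
\|\chi v\|^2\lesssim Q(v),\qquad\|Pv\|^2\lesssim M^{-1}Q(v), \tag{10}
$$

$$
\|(\chi-P)\Pi u\|\lesssim M^{3/2}h^2|u|_2 . \tag{11}
$$

*Proof.* Let $x$ be a cut point. By (G1) it is joined to an inactive point of the same type and direction by a path $x=x_0,x_1,\dots,x_l$ with steps $\pm he_b$ and $l\lesssim1$. Since $v(x_l)=0$,

$$
v(x)=\sum_{i<l}(-1)^i\big(v(x_i)+v(x_{i+1})\big).
$$

Each pair of neighbours lies on a bounded number of these paths. This proves the first bound in (10).

The bracket in (9) is $\lesssim1$ in absolute value, so

$$
|(Pv)(x)|^2\lesssim M^{-3}\sum_{x'\in\Sigma_x}|v(x')+v(x'+he_1)|^2 .
$$

By (G2), a given point $x'$ belongs to $\lesssim M^2$ blocks. Summing over $x$ gives the second bound in (10).

Each coordinate has variance $(M^2-1)h^2/12$ on a block, and different coordinates are uncorrelated. Hence (9) is exact for affine functions. Apply the Bramble–Hilbert lemma on a ball $O_x$ centred at $x$, of radius comparable to $Mh$, that contains all the points used in (9). This gives

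$$
|(\Pi u-P\Pi u)(x)|^2\lesssim Mh\,|u|^2_{H^2(O_x)} .
$$

By (G2) the balls overlap $\lesssim M^2$ times. Multiplying by $h^3$ and summing gives (11). ∎

The second bound in (10) is the counterpart of the thin-gap estimate in [1]. The direct analogue of the method of [1] would be $I+KP$, which is not symmetric. We use instead

$$
\begin{aligned}
S_E&=I+KP+P^*K-P^*KP&&\text{on }V_2,\\
S_H&=I-KP-P^*K+P^*(K+K^2)P&&\text{on }V_1 .
\end{aligned} \tag{12}
$$

The next lemma shows that on smooth fields $S_E$ acts like $I+K_2$, and $S_H$ like an inverse of $I+K_1$.

**Lemma 3.3.** *The matrices $S_E$ and $S_H$ are symmetric, and*

$$
S_E=(I+K)-(I-P^*)K(\chi-P), \tag{13}
$$

$$
S_H(I+K)=I+\big(K-P^*(K+K^2)\big)(\chi-P). \tag{14}
$$

*Moreover, for $S=S_E$ and $S=S_H$,*

$$
|\langle(S-I)v,v\rangle|\lesssim M^{-1/2}Q(v). \tag{15}
$$

*Proof.* Symmetry is clear, and (13) follows by expanding and using $K\chi=K$. Since $PK=0$, we have $P(I+K)=P$. Hence

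$$
S_H(I+K)=I+K-KP-P^*(K+K^2)+P^*(K+K^2)P,
$$

which is (14). Finally, Lemma 3.1 gives

$$
|\langle(S-I)v,v\rangle|\lesssim\|Pv\|\,\|\chi v\|+\|Pv\|^2,
$$

and (15) follows from (10). ∎

**Remark 1.** The rows of $S_E$ and $S_H$ are those of the identity, except at points within a distance $\lesssim Mh$ of $\Gamma$. Applying either matrix costs $O(M^3h^{-2})$ operations.

## 4 The approximate problem

Data are sampled with the operator

$$
\mathcal Iu=(I-\chi)\Pi u+P\Pi u ,
$$

which uses only values of $u$ in $\Omega$. It satisfies $\Pi-\mathcal I=(\chi-P)\Pi$.

Let $t_j=j\tau$ and $\vartheta=\sqrt3\,\tau/h$. Given $D^0\in V_2$ and $B^{1/2}\in V_1$, the scheme is

$$
\begin{aligned}
D^{j+1}&=D^j+\tau\,\mathsf CH^{j+1/2}-\tau\,\mathcal I\mathbf J(t_{j+1/2}),&\qquad E^j&=S_ED^j,\\
B^{j+3/2}&=B^{j+1/2}-\tau\,\mathsf C^*E^{j+1},&\qquad H^{j+1/2}&=S_HB^{j+1/2}.
\end{aligned} \tag{16}
$$

It is explicit. Outside the layer of Remark 1 we have $E=D$ and $H=B$, and (16) is the Yee scheme. Inside the layer, the approximations of $\mathbf E$ and $\mathbf H$ are $D$ and $H$, while $E$ and $B$ are auxiliary variables.

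**Proposition 4.1.** *There is $M_0$, depending only on $\Omega$, such that for $M\ge M_0$ both $S_E$ and $S_H$ lie between $\frac12I$ and $\frac32I$, and*

$$
h^2\langle S_E\mathsf Cv,\mathsf Cv\rangle\le12\,\langle S_H^{-1}v,v\rangle-\tfrac12Q(v)\qquad\forall v\in V_1 . \tag{17}
$$

*Proof.* The first claim follows from (15) and (4).

Let $w=\operatorname{curl}_hv$ on the whole grid, so that $\mathsf Cv$ is the restriction of $w$ to the active points. The symbol of $h\operatorname{curl}_h$ is the cross product with the vector $(2i\sin(\xi_b/2))_b$. By Parseval's identity and the parallelogram law,

$$
h^2\|\mathsf Cv\|^2\le h^2\|w\|^2\le\sum_b\|v-\sigma_bv\|^2=12\|v\|^2-Q(v). \tag{18}
$$

Next we show that

$$
h^2Q(\mathsf Cv)\lesssim Q(v). \tag{19}
$$

The operator $\operatorname{curl}_h$ commutes with shifts and has norm at most $\sqrt{12}/h$. Hence $h^2Q(w)\le12\,Q(v)$.

The difference $w-\mathsf Cv$ is supported on inactive points. By (2), an active point used by the difference operator at an inactive point is a cut point. So $w-\mathsf Cv$ is a restriction of $\operatorname{curl}_h(\chi v)$. By (4) and (10),

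$$
h^2Q(w-\mathsf Cv)\lesssim\|\chi v\|^2\lesssim Q(v).
$$

Since $Q^{1/2}$ is a norm, (19) follows.

From (15), (18) and (19) we obtain, with a constant $c$ independent of $M$,

$$
h^2\langle S_E\mathsf Cv,\mathsf Cv\rangle\le12\|v\|^2-(1-cM^{-1/2})Q(v).
$$

Since $S_H$ is positive definite, $S_H^{-1}\ge2I-S_H$. Therefore, by (15),

$$
\|v\|^2\le\langle S_H^{-1}v,v\rangle+\langle(S_H-I)v,v\rangle\le\langle S_H^{-1}v,v\rangle+c'M^{-1/2}Q(v).
$$

It now suffices to choose $M_0$ so that, in addition, $(c+12c')M_0^{-1/2}\le\frac12$. ∎

From now on $M\ge M_0$ is fixed. Note that $M_0$ does not depend on $\vartheta$. For $x\in V_2$ and $y\in V_1$ put

$$
\|x\|_E^2=\langle S_Ex,x\rangle,\qquad\|y\|_H^2=\langle S_H^{-1}y,y\rangle,\qquad\mathcal E(x,y)=\|x\|_E^2+\|y\|_H^2+\tau\langle S_Ex,\mathsf Cy\rangle .
$$

**Theorem 4.2.** *Let $\tau\le h/\sqrt3$.*

*(a) The discrete Gauss laws hold:*

$$
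\mathsf DD^{j+1}=\mathsf DD^j-\tau\,\mathsf D\mathcal I\mathbf J(t_{j+1/2}),\qquad\mathsf G^*B^{j+3/2}=\mathsf G^*B^{j+1/2}.
$$

*(b) If $\mathbf J=0$, then $\mathcal E(D^j,H^{j+1/2})$ is independent of $j$. The form $\mathcal E$ is positive definite, and*

$$
(1-\vartheta)\big(\|x\|_E^2+\|y\|_H^2\big)\le\mathcal E(x,y)\le2\big(\|x\|_E^2+\|y\|_H^2\big). \tag{20}
$$

*(c) If $\vartheta<1$, every solution of*

$$
\begin{aligned}
x^{j+1}&=x^j+\tau\,\mathsf Cy^{j+1/2}+\tau g^j,\\
S_H^{-1}y^{j+3/2}&=S_H^{-1}y^{j+1/2}-\tau\,\mathsf C^*S_Ex^{j+1}+\tau f^j
\end{aligned} \tag{21}
$$

*satisfies*

$$
\|x^j\|+\|y^{j+1/2}\|\lesssim(1-\vartheta)^{-1/2}\Big(\|x^0\|+\|y^{1/2}\|+\tau\sum_{i<j}\big(\|f^i\|+\|g^i\|\big)\Big). \tag{22}
$$

*Proof.* Part (a) follows from $\mathsf D\mathsf C=0$ and $\mathsf C\mathsf G=0$.

If $f=g=0$ in (21), then

$$
\begin{aligned}
\|x^{j+1}\|_E^2-\|x^j\|_E^2&=\tau\langle S_E(x^{j+1}+x^j),\mathsf Cy^{j+1/2}\rangle,\\
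\|y^{j+3/2}\|_H^2-\|y^{j+1/2}\|_H^2&=-\tau\langle S_Ex^{j+1},\mathsf C(y^{j+3/2}+y^{j+1/2})\rangle .
\end{aligned}
$$

Adding these identities shows that $\mathcal E$ is conserved. By (17),

$$
\tau|\langle S_Ex,\mathsf Cy\rangle|\le2\vartheta\,\|x\|_E\|y\|_H ,
$$

and the inequality is strict if $x\ne0$ and $y\ne0$, because then $Q(y)>0$. This proves (b).

For (c), one step of (21) is an isometry for the norm $\mathcal E^{1/2}$, followed by the addition of

$$
\big(\tau g^j,\ \tau S_Hf^j-\tau^2S_H\mathsf C^*S_Eg^j\big).
$$

Since $\tau\|\mathsf C\|\le2$, this pair has norm $\lesssim\tau(\|f^j\|+\|g^j\|)$. Summing over the steps and using (20) gives (22). ∎

## 5 Error estimates

In this section constants may depend on the fixed integer $M$.

### 5.1 Preliminaries

For $u\in H^2(\mathbb R^3)^3$ define the defects of the two constitutive relations:

$$
\rho_1u=S_H^{-1}\Pi u-W^*u\in V_1,\qquad\rho_2u=S_E\Pi u-W^*u\in V_2 .
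$$

**Lemma 5.1.** *For $k=1,2$ and all $w\in V_k$,*

$$
\langle\rho_ku,w\rangle=h^2\big(\mathcal N_ku,(I-\pi_k)Ww\big)_\Gamma-h^2(\pi_ku,\mathcal N_kWw)_\Gamma+r_k(u,w), \tag{23}
$$

*where $r_k$ is bilinear and $|r_k(u,w)|\lesssim h^2\|u\|_2\|w\|$.*

*Proof.* In this proof $O(h^2)$ denotes a bilinear term bounded by a constant times $h^2\|u\|_2\|w\|$.

By (11), (13) and (14), both $S_E\Pi u$ and $S_H^{-1}\Pi u$ differ from the corresponding $(I+K)\Pi u$ by $\lesssim h^2|u|_2$. It therefore suffices to evaluate the right-hand side of (8) with $v=\Pi u$.

Write $U=W\Pi u$ and $V=Ww$. By Lemma 2.1, $h^{|\nu|}\|\partial^\nu V_a\|_\Omega\lesssim\|w\|$ whenever $c_{a,\nu}\ne0$. We apply (6) to the terms of $s(U,V;\Omega)$.

- The terms with $\nu=0$ give $(u,V)_\Omega+O(h^2)$, and $(u,V)_\Omega=\langle W^*u,w\rangle$.
- The terms with $|\nu|\ge2$ are $O(h^2)$.
- The terms with $|\nu|=1$ give, after an integration by parts,

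$$
h^2\sum_{a,b}c_{a,e_b}(\partial_bu_a,\partial_bV_a)_\Omega+O(h^2)=h^2(\mathcal Nu,V)_\Gamma+O(h^2).
$$

In the two boundary terms of (8), replacing $U$ by $u$ costs $O(h^2)$, by (5) and (7). Since $\pi_k$ is an orthogonal projection, collecting the terms gives (23). ∎

**Proposition 5.2.** *Let $u\in H^2(\mathbb R^3)^3$ and $k\in\{1,2\}$.*

*(i) We have $\|\rho_ku\|\lesssim h^{1/2}\|u\|_2$.*

*(ii) If $\pi_ku=0$ on $\Gamma$, then $\|\rho_ku\|\lesssim h^{3/2}\|u\|_2$.*

*(iii) If $\Gamma$ is of class $C^{1,1}$, there are linear maps $R_1$ into $V_1$ and $R_1',R_2$ into $V_2$, each of norm $\lesssim h^2$ on $H^2(\mathbb R^3)^3$, such that*

$$
\rho_1u=R_1u+\mathsf C^*R_1'u\quad\text{if }\pi_1u=0,\qquad\qquad\mathsf C^*\rho_2u=\mathsf C^*R_2u\quad\text{if }\pi_2u=0. \tag{24}
$$

*Proof.* The trace theorem gives $\|u\|_\Gamma+\|\nabla u\|_\Gamma\lesssim\|u\|_2$. So (i) and (ii) follow from (23) and (5).

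For (iii), extend $\mathbf n$ to a bounded Lipschitz field on $\mathbb R^3$. The formula for $\mathcal N_ku$ then defines a field $q\in H^1(\mathbb R^3)^3$ with $\|q\|_1\lesssim\|u\|_2$.

Let $k=1$ and $A=q\times\mathbf n$. On $\Gamma$ we have $\mathbf n\times A=(I-\pi_1)q$. Green's formula gives

$$
\big(q,(I-\pi_1)Ww\big)_\Gamma=(\operatorname{curl}A,Ww)_\Omega-(A,W\mathsf Cw)_\Omega .
$$

So the first identity in (24) holds with

$$
\langle R_1u,w\rangle=r_1(u,w)+h^2(\operatorname{curl}A,Ww)_\Omega,\qquad R_1'u=-h^2W^*A .
$$

Let $k=2$ and $\varphi=q\cdot\mathbf n$. Then

$$
\big(q,(I-\pi_2)Ww\big)_\Gamma=(\varphi,\mathbf n\cdot Ww)_\Gamma=(\nabla\varphi,Ww)_\Omega+(\varphi,\operatorname{div}Ww)_\Omega .
$$

If $w=\mathsf Cv$, then $Ww=\operatorname{curl}Wv$ in $\Omega$, and the last term vanishes. So the second identity in (24) holds with

$$
\langle R_2u,w\rangle=r_2(u,w)+h^2(\nabla\varphi,Ww)_\Omega .
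$$

The bounds on the three maps follow from $\|W\|\le1$. ∎

This explains the boundary terms in (8). They remove the normal magnetic trace and the tangential electric trace of the test field from the defect. The remaining traces are exactly those that Green's formula converts into volume integrals.

We shall also use two bounds that follow from the Bramble–Hilbert lemma and the embeddings of $H^2$ in $C^0$ and of $H^3$ in $C^1$:

$$
\|\Pi u\|\lesssim\|u\|_2,\qquad\|\mathsf C\Pi u-\Pi\operatorname{curl}u\|\lesssim h^2|u|_3 . \tag{25}
$$

The second one holds because active points use only active points and centred differences are exact for quadratics.

The error to be estimated is

$$
e_h=\max_{t_{j+1/2}\le T}\Big(\|\mathbf E(t_j)-WD^j\|_\Omega+\|\mathbf H(t_{j+1/2})-WH^{j+1/2}\|_\Omega\Big).
$$

### 5.2 The case of smooth domains

We start the scheme with

$$
D^0=\mathcal I\mathbf E_0,\qquad B^{1/2}=(I+K_1)\,\mathcal I\big(\mathbf H_0-\tfrac\tau2\operatorname{curl}\mathbf E_0\big). \tag{26}
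$$

**Theorem 5.3.** *Let $\Gamma$ be of class $C^{1,1}$ and $\tau<h/\sqrt3$. Suppose that the solution of (1) belongs to $C^3([0,T];H^3(\Omega)^6)$, with norm $N$. Then the scheme (16), (26) satisfies*

$$
e_h\lesssim(1-\vartheta)^{-1/2}(1+T)\,N\,h^2 . \tag{27}
$$

*The same bound holds for the discrete $L^2$ norms of the errors of $D^j$ and $H^{j+1/2}$ at the active points lying in $\Omega$.*

*Proof.* Extend $\mathbf E$ and $\mathbf H$ to $\mathbb R^3$ by Stein's operator [19], which is linear and bounded from $H^s(\Omega)$ to $H^s(\mathbb R^3)$ for every integer $s\ge0$. The extensions need not satisfy (1) outside $\Omega$. Define

$$
\eta=\Pi\mathbf H,\qquad\zeta=S_E^{-1}\big(R_1'\partial_t\mathbf H+R_2\mathbf E\big),\qquad d=\Pi\mathbf E-\zeta .
$$

By Proposition 5.2,

$$
\|\zeta\|+\|\partial_t\zeta\|\lesssim Nh^2. \tag{28}
$$

*Faraday's law.* Since $\pi_1\partial_t\mathbf H=0$ and $\pi_2\mathbf E=0$, (24) gives

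$$
S_H^{-1}\partial_t\eta+\mathsf C^*S_E\Pi\mathbf E=W^*\partial_t\mathbf H+\mathsf C^*W^*\mathbf E+R_1\partial_t\mathbf H+\mathsf C^*S_E\zeta .
$$

The first two terms on the right cancel, by (3) and (1). Hence

$$
S_H^{-1}\partial_t\eta+\mathsf C^*S_Ed=R_1\partial_t\mathbf H, \tag{29}
$$

and the right-hand side has norm $\lesssim Nh^2$.

*Ampère's law.* The operator $\mathcal I$ uses only values in $\Omega$, so $\mathcal I\mathbf J=\mathcal I(\operatorname{curl}\mathbf H-\partial_t\mathbf E)$. Therefore

$$
\partial_td-\mathsf C\eta+\mathcal I\mathbf J=(\chi-P)\Pi(\partial_t\mathbf E-\operatorname{curl}\mathbf H)+(\Pi\operatorname{curl}\mathbf H-\mathsf C\Pi\mathbf H)-\partial_t\zeta . \tag{30}
$$

By (11), (25) and (28), the right-hand side has norm $\lesssim Nh^2$.

*Time differences.* Replacing $\partial_t\Pi\mathbf E$ and $\partial_t\eta$ by centred difference quotients costs $\lesssim N\tau^2$, by (25). The difference quotients of $\zeta$ are $\lesssim Nh^2$, by (28). It follows from (29) and (30) that

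$$
x^j=d(t_j)-D^j,\qquad y^{j+1/2}=\eta(t_{j+1/2})-H^{j+1/2}
$$

satisfy (21) with $\|f^j\|+\|g^j\|\lesssim Nh^2$.

*Initial errors.* By (11) and (28), $\|x^0\|\lesssim Nh^2$. Taylor's formula in time and (11) show that $\mathcal I(\mathbf H_0-\frac\tau2\operatorname{curl}\mathbf E_0)$ differs from $\eta(\tau/2)$ by $\lesssim Nh^2$. By (14) and (11), $S_H(I+K_1)\eta(\tau/2)$ differs from $\eta(\tau/2)$ by $\lesssim Nh^2$. Hence $\|y^{1/2}\|\lesssim Nh^2$.

Now (22) and (28) bound $\|\Pi\mathbf E(t_j)-D^j\|$ and $\|\Pi\mathbf H(t_{j+1/2})-H^{j+1/2}\|$ by the right-hand side of (27). This gives the nodal estimate. Estimate (27) then follows from (6) and $\|W\|\le1$. ∎

Resonant frequencies are approximated to the same order.

**Corollary 5.4.** *Let $\Omega$ be bounded and of class $C^{1,1}$. Let $e^{i\omega t}(\mathbf E_0,\mathbf H_0)$ be a nonzero solution of (1) with $\mathbf J=0$ and $\mathbf E_0,\mathbf H_0\in H^3(\Omega)^3$. Then, for small $h$, the spatial operator*

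$$
\mathcal A_h(x,y)=(\mathsf Cy,\,-S_H\mathsf C^*S_Ex)
$$

*has an eigenvalue $i\omega_h$ with $|\omega_h-\omega|=O(h^2)$.*

*Proof.* The operator $\mathcal A_h$ is skew-adjoint for the norm $(\|x\|_E^2+\|y\|_H^2)^{1/2}$. By (29) and (30), $(\mathcal A_h-i\omega)(d,\eta)=O(h^2)$. The norm of $(d,\eta)$ is bounded below, by (6), (28) and $\|W\|\le1$. The spectral theorem gives the result. ∎

### 5.3 The case of Lipschitz domains

**Theorem 5.5.** *Under the assumptions of Theorem 5.3, but with $\Gamma$ only Lipschitz, (27) holds with $h^{3/2}$ in place of $h^2$.*

*Proof.* The identities (24) hold trivially with $R_1=\rho_1$, $R_1'=0$ and $R_2=\rho_2$. By Proposition 5.2(ii), these maps have norm $\lesssim h^{3/2}$ on fields satisfying the respective boundary conditions. The proof of Theorem 5.3 then applies unchanged. ∎

Near edges and corners the solution is generally singular. The next result requires no regularity.

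**Theorem 5.6.** *Let $\Gamma$ be Lipschitz, $\mathbf J=0$ and $\mathbf E_0,\mathbf H_0\in L^2(\Omega)^3$. Start (16) with $D^0=W^*\mathbf E_0$ and $B^{1/2}=W^*\mathbf H_0$. If $\vartheta\le\vartheta_0<1$, then $e_h\to0$ as $h\to0$.*

*Proof.* The solution is given by the unitary group generated by the skew-adjoint operator

$$
\mathcal A(\mathbf E,\mathbf H)=(\operatorname{curl}\mathbf H,-\operatorname{curl}\mathbf E),\qquad D(\mathcal A)=H_0(\operatorname{curl},\Omega)\times H(\operatorname{curl},\Omega).
$$

The space $\mathcal C=C_c^\infty(\Omega)^3\times C_c^\infty(\mathbb R^3)^3$, restricted to $\Omega$, is dense in $D(\mathcal A)$ for the graph norm [20, Chapter I, §2].

Fix $\varepsilon>0$. Approximate the initial data by an element of $D(\mathcal A^2)$. Then approximate the corresponding solution in $C^1([0,T];D(\mathcal A))$ by a polynomial in $t$ with coefficients in $\mathcal C$. This gives a pair $(\mathbf E',\mathbf H')$ such that, on $[0,T]$,

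$$
\|(\mathbf E',\mathbf H')-(\mathbf E,\mathbf H)\|_\Omega\le\varepsilon,\qquad\|(\partial_t-\mathcal A)(\mathbf E',\mathbf H')\|_\Omega\le\varepsilon .
$$

Below, $o(1)$ denotes terms that tend to zero with $h$ for this fixed pair, uniformly in $t$.

Apply Proposition 5.2(i) to $\partial_t\mathbf H'$, and Proposition 5.2(ii) to $\mathbf E'$. Using (3) and $\|\mathsf C\|\lesssim h^{-1}$, we obtain

$$
S_H^{-1}\Pi\partial_t\mathbf H'+\mathsf C^*S_E\Pi\mathbf E'=W^*(\partial_t\mathbf H'+\operatorname{curl}\mathbf E')+O(h^{1/2}).
$$

The norm of this expression is at most $\varepsilon+o(1)$. By (25),

$$
\Pi\partial_t\mathbf E'-\mathsf C\Pi\mathbf H'=\Pi(\partial_t\mathbf E'-\operatorname{curl}\mathbf H')+O(h^2).
$$

The norm of this expression is also at most $\varepsilon+o(1)$, by convergence of Riemann sums, since $\Gamma$ has zero volume.

Thus $x^j=\Pi\mathbf E'(t_j)-D^j$ and $y^{j+1/2}=\Pi\mathbf H'(t_{j+1/2})-H^{j+1/2}$ satisfy (21) with

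$$
\|f^j\|+\|g^j\|\le2\varepsilon+o(1).
$$

Since $\mathbf E'(0)$ is smooth with compact support in $\Omega$, we have $\Pi\mathbf E'(0)-W^*\mathbf E'(0)=o(1)$. Proposition 5.2(i) gives $\Pi\mathbf H'(0)-S_HW^*\mathbf H'(0)=o(1)$. Hence $\|x^0\|+\|y^{1/2}\|\lesssim\varepsilon+o(1)$.

By (22) and (6),

$$
\limsup_{h\to0}e_h\lesssim(1-\vartheta_0)^{-1/2}(1+T)\,\varepsilon .
$$

Since $\varepsilon$ is arbitrary, the result follows. ∎

## 6 Final comments

1. Remark 1, Theorem 4.2 and Theorem 5.3 establish properties 1–4 of the Introduction. The order and the time-step limit are those of the Yee scheme in free space.

2. The geometry enters only through the sets of active and cut points, the blocks $\Sigma_x$, and the integrals in (8). These are computed once. The stability proof uses only the properties of $K$ listed in Lemma 3.1, so it is unaffected by any quadrature that preserves them.

3. If $\Omega$ is bounded, (15) and the min-max principle show that the ordered eigenvalues of $S_H\mathsf C^*S_E\mathsf C$ agree with those of the staircase operator $\mathsf C^*\mathsf C$ up to factors $1+O(M^{-1/2})$. In particular the closure does not turn static modes into low-frequency oscillations.

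4. We have not computed $M_0$, and we report no numerical experiments. The proof gives a block size independent of the grid and of the time step, but does not show that it is small.

5. Only perfectly conducting walls in a homogeneous medium are treated. Curved dielectric interfaces, where symmetry and accuracy conflict in a similar way [14], are not covered.
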